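# A one-page proof of the convergence rate of Elo ratings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olesker-Taylor and Zanetti proved that, in the Bradley–Terry–Luce model, time-averaged Elo ratings are close to the true ratings with high probability. We give a one-page, self-contained proof of a stronger statement. It follows a single quantity, $\mathbb E\exp(\|X^s-\rho\|^2/(2\eta))$, where $X^s$ is the vector of ratings, $\rho$ is the vector of true ratings and $\eta$ is the step size. It uses no stationary distribution, coupling, mixing time or concentration theorem.

## 1. The theorem and earlier work

### The model

Fix $n\ge2$, $M\ge0$ and $\eta\in(0,\frac14)$. Let
$$K=\Big\{x\in[-M,M]^n:\ \sum_k x_k=0\Big\},$$
and let $\Pi$ be the nearest-point projection onto $K$. All norms are Euclidean. Fix true ratings $\rho\in K$ and a probability distribution $(q_{ij})_{i<j}$ on pairs of players. Write $\sigma(w)=e^w/(1+e^w)$, and let $\mathbf e_1,\dots,\mathbf e_n$ be the standard basis of $\mathbb R^n$.

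The *Elo process* starts from any $X^0\in K$, possibly random. Given $X^s=x$, it draws a pair $i<j$ from $q$. It then draws $S\in\{0,1\}$, the indicator that $i$ beats $j$, with $\mathbb P(S=1)=\sigma(\rho_i-\rho_j)$. The new ratings are
$$X^{s+1}=\Pi\Big(x+\eta\big(S-\sigma(x_i-x_j)\big)(\mathbf e_i-\mathbf e_j)\Big).$$
The time average after a burn-in of length $T$ is
$$A^{t,T}=\frac1t\sum_{s=T}^{T+t-1}X^s .$$

Let $\lambda$ be the second smallest eigenvalue of the Laplacian $\sum_{i<j}q_{ij}(\mathbf e_i-\mathbf e_j)(\mathbf e_i-\mathbf e_j)^{\mathsf T}$, and assume $\lambda>0$. This matrix is positive semidefinite and annihilates the constant vectors, so
$$\sum_{i<j}q_{ij}(z_i-z_j)^2\ge\lambda\|z\|^2\qquad\text{whenever }\sum_kz_k=0. \tag{1}$$
Its trace is $2$, so $(n-1)\lambda\le2$. In particular,
$$n\le 4/\lambda. \tag{2}$$

The main theorem of Olesker-Taylor and Zanetti is the following.

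**Theorem A** ([OZ, Theorem 2.5]). *For all $C_1,C_2<\infty$ there is a constant $C_0$, depending only on $C_1$ and $C_2$, with the following property. Put $t_{\rm mix}=e^{2M}\eta^{-1}\lambda^{-1}\log n$. If $\min\{\lambda,\eta,1/t\}\ge n^{-C_1}$ and $\min\{t,T\}\ge C_0t_{\rm mix}$, then*
$$\mathbb P\left[\frac1n\|A^{t,T}-\rho\|^2\le\frac{C_0e^{4M}}{\lambda n}\Big(\eta+\frac{(\log n)^2}{\lambda t}\Big)\right]\ge1-n^{-C_2}.$$
*In particular, if also $\eta\asymp(\log n)^2/(\lambda t)$, then $\frac1n\|A^{t,T}-\rho\|^2\lesssim e^{4M}(\log n)^2/(\lambda^2nt)$ with probability $1-O(1/n)$.*

### Earlier work

The proof in [OZ] splits the error at the mean of the stationary distribution. It bounds the stationary bias and variance, and shows that the chain contracts in Wasserstein distance. Since the chain does not converge in total variation, the authors introduce a noisy version and bound its mixing time by a two-stage coupling. They then apply a Markov chain concentration inequality of Paulin [P], and transfer the result back to the original chain.

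Zanetti [Z] has since proved matrix Chernoff bounds for Wasserstein-contractive chains and applied them to Elo with changing skills. That route also needs a contraction estimate and a general concentration theorem, which rests on a many-matrix Golden–Thompson inequality.

For the chain without projection, Aldous [A] established convergence in distribution. For uniform pairings, Cortez and Tossounian [CT] proved exponential convergence, using the Lyapunov function $e^{\theta\|x\|}$. They also proved an $O(\sqrt\eta)$ bound on the expected error per player in equilibrium.

Elo is a form of projected stochastic gradient descent, and two ideas below come from that subject:

- Expanding the squared distance after one step is classical. It is also used in [OZ], in expectation, to bound the bias.
- Bounding that distance through a recursion for its moment generating function is a technique of Harvey, Liaw, Plan and Randhawa [HLPR]. See also [BJK] and, for constant step sizes, [CDH].

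The high-probability bounds of [CDH] multiply the long-run mean-square error by the logarithm of the inverse failure probability. Here this gives $\|X^T-\rho\|^2\lesssim e^{2M}\eta\lambda^{-1}\log n$. That does not imply Theorem A, whose $\eta$ term has no logarithm.

## 2. What is new

Put
$$\kappa=\tfrac18e^{-2M}\eta\lambda\in(0,1).$$

**Theorem 1.** *If $T\ge\kappa^{-1}\log(1/\eta)$, then for every $t\ge1$ and $r\ge0$,*
$$\mathbb P\left[\|A^{t,T}-\rho\|^2>\frac{20e^{2M}\eta}{\lambda}+2\eta r\right]\le e^{-r}.$$

Theorem 1 implies Theorem A, as shown at the end of Section 3. It improves on Theorem A in four ways.

- The term $(\log n)^2/(\lambda t)$ disappears, and $e^{4M}$ becomes $e^{2M}$.
- Every $t\ge1$ is allowed. The case $t=1$ concerns the actual ratings $X^T$, with no averaging.
- No polynomial bounds on $1/\lambda$, $1/\eta$ or $t$ are needed.
- The failure probability can be exponentially small. Taking $r=n$ and using (2),
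$$\mathbb P\big[\|A^{t,T}-\rho\|^2>28e^{2M}\eta/\lambda\big]\le e^{-n}. \tag{3}$$

To my knowledge, Theorem 1 and this proof of Theorem A are new. The general method of exponential moments is not. The proof is short because of the scale $1/(2\eta)$ in the exponent. At this scale, the logarithm of the relevant one-game expectation is exactly minus a Taylor remainder of the convex function $\log(1+e^w)$. One computation therefore handles both the drift and the noise.

Besides (1) and (2), we use only Taylor's theorem, the inequalities of Jensen and Markov, and the fact that projection onto a closed convex set does not increase distances.

## 3. The proof

Define
$$W(x)=\frac{\|x-\rho\|^2}{2\eta}.$$
We will use the elementary bounds $2M\le e^M$, and $e^{-y}\le1-y/2$ for $y\in[0,1]$.

**Lemma 2.** *For every $x\in K$,*
$$\mathbb E\big[e^{W(X^{s+1})}\mid X^s=x\big]\le e^{(1-\kappa)W(x)+\eta}.$$

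*Proof.* First condition on the pair $i<j$, and put
$$u=x_i-x_j,\qquad v=\rho_i-\rho_j,\qquad d=u-v .$$
Since $\rho\in K$, the projection does not increase the distance to $\rho$. Expanding the square and using $|S-\sigma(u)|\le1$ gives
$$W(X^{s+1})\le W(x)+d\,(S-\sigma(u))+\eta. \tag{4}$$

Let $\psi(w)=\log(1+e^w)$. Then $\psi'=\sigma$, and
$$\psi''(w)=\frac1{2+e^w+e^{-w}}\ge\tfrac14e^{-2M}$$
on the interval $[-2M,2M]$, which contains $u$ and $v$. Since $S$ is Bernoulli with mean $\sigma(v)$,
$$\mathbb E_S\,e^{dS}=\frac{1+e^{v+d}}{1+e^v}=e^{\psi(u)-\psi(v)}.$$
Taylor's theorem at $u$ now gives
$$\mathbb E_S\,e^{d(S-\sigma(u))}=\exp\Big(-\big[\psi(v)-\psi(u)-\psi'(u)(v-u)\big]\Big)\le\exp\big(-\tfrac18e^{-2M}d^2\big). \tag{5}$$
As $|d|\le4M\le2e^M$, we have $\frac18e^{-2M}d^2\le\frac12$. So the right side of (5) is at most $1-\frac1{16}e^{-2M}d^2$.

Now average over the pair. By (1) with $z=x-\rho$, the mean of $d^2$ is at least $\lambda\|x-\rho\|^2=2\eta\lambda W(x)$. Hence
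$$\mathbb E\,e^{d(S-\sigma(u))}\le1-\kappa W(x)\le e^{-\kappa W(x)}.$$
Together with (4), this proves the lemma. ∎

**Proof of Theorem 1.** Let $a_s=\log\mathbb E\,e^{W(X^s)}\ge0$. Lemma 2 and Jensen's inequality for the concave function $y\mapsto y^{1-\kappa}$ give
$$a_{s+1}\le(1-\kappa)a_s+\eta,\qquad\text{and hence}\qquad a_s\le e^{-\kappa s}a_0+\frac\eta\kappa. \tag{6}$$
Here $\eta/\kappa=8e^{2M}/\lambda$. Also, by (2),
$$a_0\le\frac{(2M)^2n}{2\eta}\le\frac{2e^{2M}}{\eta\lambda}.$$
For $s\ge T$ we have $e^{-\kappa s}\le\eta$, so $a_s\le10e^{2M}/\lambda$. Since $e^W$ is convex,
$$\mathbb E\,e^{W(A^{t,T})}\le\frac1t\sum_{s=T}^{T+t-1}e^{a_s}\le\exp\big(10e^{2M}/\lambda\big).$$
By Markov's inequality, $W(A^{t,T})$ exceeds $10e^{2M}/\lambda+r$ with probability at most $e^{-r}$. Multiplying by $2\eta$ gives the theorem. ∎

**Proof of Theorem A.** We may assume $C_1,C_2\ge0$. Take $C_0=20+8C_1+8C_2$. Since $\eta\ge n^{-C_1}$,
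$$\kappa^{-1}\log(1/\eta)\le8C_1t_{\rm mix}\le T,$$
so Theorem 1 applies. Take $r=C_2\log n$, which is at most $4C_2/\lambda$ by (2). With probability at least $1-n^{-C_2}$,
$$\frac1n\|A^{t,T}-\rho\|^2\le\frac{(20e^{2M}+8C_2)\,\eta}{\lambda n}\le\frac{C_0e^{4M}}{\lambda n}\,\eta .$$
This implies the first assertion. The second follows by taking $C_2=1$ and substituting for $\eta$. ∎

A start outside $K$ is also covered. In that case $X^1\in K$, and our choice of $C_0$ leaves at least $20t_{\rm mix}>1$ spare steps of burn-in.

## 4. Further consequences

Nothing in this section is needed for Theorem A.

### The ratings after $T$ games

Suppose $\lambda T\ge2$, and choose
$$\eta=\frac{8e^{2M}\log(\lambda T)}{\lambda T},$$
assuming that this is less than $\frac14$. Then $\kappa T=\log(\lambda T)\ge\log(1/\eta)$. By (3) with $t=1$, with probability at least $1-e^{-n}$,
$$\|X^T-\rho\|^2\le\frac{224\,e^{4M}\log(\lambda T)}{\lambda^2T}.$$
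So the unaveraged ratings attain the rate of Theorem A, with $\log(\lambda T)$ in place of $(\log n)^2$.

### Bias and variance in equilibrium

If $X^0$ has a stationary law, then $a_1=a_0$, so (6) gives $\mathbb E\,W(X^0)\le a_0\le\eta/\kappa$. Equivalently,
$$\|\mathbb EX^0-\rho\|^2+\sum_k\operatorname{Var}X^0_k\le\frac{16e^{2M}\eta}{\lambda} .$$
This recovers both bounds of [OZ, Theorem 2.7] up to absolute constants.

### Parallel rounds

In the parallel model of [OZ], each round draws a random matching $H$ of the players from a fixed distribution. The games in $H$ are played independently, all the updates are made, and the result is projected onto $K$.

Put $q_{ij}=\mathbb P(\{i,j\}\in H)$ and $N=\mathbb E|H|$. Define $\lambda>0$ and $\kappa$ from these weights as before. Then (1) still holds. The trace of the Laplacian is now $2N$, so $\lambda\le4N/n\le2$ and $\kappa<1$.

**Theorem 3.** *In the parallel model, if $T\ge\kappa^{-1}\log(1/\eta)$ and $t\ge\kappa^{-1}$, then*
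$$\mathbb P\left[\|A^{t,T}-\rho\|^2>\frac{76e^{2M}\eta N}{\lambda}\right]\le e^{-\kappa t}.$$

Under the hypotheses of Theorem A, with $C_0$ as above, $\kappa t\ge\max\{1,C_2\log n\}$. So Theorem 3 implies [OZ, Theorem 3.3], which is the bound of Theorem A with an extra factor $N$.

*Proof.* Put
$$U=\frac Wn,\qquad B=\frac{e^{2M}N}{\lambda n}\ge\frac{e^{2M}}4,\qquad b=\frac{2\eta N}n=16\kappa B .$$

Condition on $X^s=x$ and on $H$. The vectors $\mathbf e_i-\mathbf e_j$ for $\{i,j\}\in H$ are orthogonal. So (4) holds with its last two terms summed over the games in $H$. Apply (5) to each game, use independence, and then apply Jensen's inequality to the power $1/n$. This gives
$$\mathbb E\big[e^{U(X^{s+1})-U(x)}\mid X^s=x,\ H\big]\le e^{\alpha-\beta},$$
where, with $z=x-\rho$,
$$\alpha=\frac{\eta|H|}n,\qquad\beta=\frac{e^{-2M}}{8n}\sum_{\{i,j\}\in H}(z_i-z_j)^2 .$$
Both $\alpha$ and $\beta$ lie in $[0,1]$, so
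$$e^{\alpha-\beta}\le(1+2\alpha)(1-\beta/2)\le1+2\alpha-\beta/2.$$
By (1), the mean of the right side over $H$ is at most $1+b-\kappa U(x)$. Therefore
$$\mathbb E\big[e^{U(X^{s+1})}\mid X^s=x\big]\le e^{(1-\kappa)U(x)+b}. \tag{7}$$

Since $U(X^0)\le e^{2M}/(2\eta)\le2B/\eta$, the argument for (6) gives
$$\log\mathbb E\,e^{U(X^T)}\le2B+b/\kappa=18B.$$
By (7), the process
$$\exp\Big(U(X^{T+k})+\kappa\sum_{s=T}^{T+k-1}U(X^s)-bk\Big),\qquad k\ge0,$$
is a supermartingale. As $U$ is nonnegative and convex, taking $k=t$ gives
$$\mathbb E\,e^{\kappa t\,U(A^{t,T})}\le e^{bt+18B}.$$
By Markov's inequality, with probability at least $1-e^{-\kappa t}$,
$$U(A^{t,T})\le16B+\frac{18B}{\kappa t}+1\le38B .$$
Multiplying by $2\eta n$ completes the proof. ∎

**Scope.** On the way to Theorem A, the appendix of [OZ] treats the concentration of time averages of general Lipschitz functions around their stationary means. Our argument bypasses that auxiliary statement and does not reprove it.
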